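\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Preparing single-atom angular momentum eigenstates in logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an atom in the ground state of an optical tweezer can be transferred to any angular momentum eigenstate, with any fixed fidelity below one, in a time $[1+o(1)]\,\omega^{-1}\ln(1/g)$. Here $\omega$ is the trap frequency and $g\to0$ the relative anharmonicity. Resonant rotation of the trap takes a time of order $1/(g\omega)$. Our sequence uses only Laguerre-Gaussian modes with the waist of the tweezer and never exceeds its power. We also prove that, for fidelities of at least $2/3$, no sequence with these resources is asymptotically faster by more than a factor of three. Both bounds hold for the full two-dimensional Schr\"odinger equation.
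\end{abstract}
\maketitle

\section{Introduction}

The motion of a trapped atom is a resource for quantum simulation, sensing and bosonic encodings. Quadratic potentials take Gaussian states to Gaussian states, so any method that prepares excited eigenstates by shaping the trap relies on anharmonicity. In a tweezer of depth $V_0$ and frequency $\omega$, the anharmonicity is measured by $g=\hbar\omega/2V_0$. It is small for deep traps and heavy particles.

Lunt \emph{et al.}~\cite{Lunt} prepared the angular momentum states $\ket{m,m}$ with $m=1,2$ by interfering a tweezer with a Laguerre-Gaussian (LG) beam, and used the technique to realize a two-particle Laughlin state~\cite{Laughlin}. Their pulse has to resolve the anharmonic level shifts. Its duration therefore scales as $1/(g\omega)$, which does not depend on the laser power. The Kerr-cat and Fock states of Ref.~\cite{Pampel} rely on the same level shifts.

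Several proposals shorten this time. Numerically optimized pulses follow a power law with exponent near $0.73$ in place of $1$~\cite{Khani}, and large displacements enhance a weak Kerr effect~\cite{Lingenfelter,Yuan}. Closest to our work, Grochowski and Romero-Isart~\cite{Grochowski} expand the state into a shallow trap, apply optimal control with a cubic nonlinearity, and compress it again. For a cubic coefficient of order $\sqrt g$, as optical potentials provide, their scaling relations give $\omega T\propto g^{-1/5}$, dominated by the control step. Inverted potentials expand a wave packet exponentially fast~\cite{Inflation,Weiss} and can generate particular non-Gaussian states such as cubic-phase states~\cite{Roda}. With controls of unbounded strength, any state can be approached in an arbitrarily short time~\cite{BP}. To our knowledge, the time needed to reach a prescribed state at bounded power and optical resolution has not been determined.

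In this article, we show that this time is logarithmic in $1/g$. Let $T_m$ be the infimum of the times in which LG light, with the waist of the tweezer and at most its power, takes $\ket{0,0}$ to $\ket{m,m}$ with fidelity at least $1-\varepsilon$. Put $L=\ln(1/g)$. For every $m\ge1$ there are constants $C$ and $k$ such that
\begin{equation}
\frac L3-C\;\le\;\omega T_m\;\le\;L+C\varepsilon^{-k}\sqrt L
\label{eq:main}
\end{equation}
whenever $0<\varepsilon\le1/3$ and $g\le\varepsilon^k/C$. The upper bound comes from an explicit sequence. The work is analytic, and we report no experiment or simulation.

\section{Optical potentials at fixed power}

As in Ref.~\cite{Lunt}, we treat the in-plane motion of one atom of mass $m_{\rm a}$ in a red-detuned tweezer of waist $W$ and power $P$. We set $\hbar=m_{\rm a}=\omega=1$, so that the position $x\in\mathbb R^2$ is measured in units of $l_0=\sqrt{\hbar/m_{\rm a}\omega}$, and $g=2l_0^2/W^2$. The light varies on the scale of $\xi=\sqrt g\,x$. In this variable,
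\begin{equation}
i\partial_t\psi=-\frac g2\Delta\psi-\frac{I(\xi,t)}{2g}\,\psi ,
\label{eq:SE}
\end{equation}
and the tweezer has intensity $I=e^{-|\xi|^2}$. Wavefunctions are normalized in the variable in which they are written.

With $\zeta=\xi_1+i\xi_2$, the mode LG$_{0l}$ at power $P$ has the field $E_l=\zeta^le^{-|\zeta|^2/2}/\sqrt{l!}$. We call an intensity \emph{admissible} if
\begin{equation}
I=\sum_{l,l'\ge0}\rho_{ll'}(t)E_l\overline{E_{l'}},\qquad \rho\ge0,\quad \operatorname{tr}\rho\le1,
\label{eq:adm}
\end{equation}
with $\rho$ piecewise continuous in time. The total power is $P\operatorname{tr}\rho$. The drive of Ref.~\cite{Lunt} is a two-mode example of rank one, apart from the small extra power of its second beam. Higher rank describes mutually detuned beams whose beat notes are too fast to affect the atom.

Our sequence combines three patterns, each of power $P$. The first is the doughnut $|E_1|^2$. The second is the wide Gaussian
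\begin{equation}
\tfrac12G=\sum_{l\ge0}2^{-l-1}|E_l|^2,\qquad G(\xi)=e^{-|\xi|^2/2}.
\end{equation}
The third is the tweezer displaced by $\eta\in\mathbb C$,
\begin{equation}
e^{-|\zeta-\eta|^2}=\Big|\sum_{l\ge0}e^{-|\eta|^2/2}\frac{\bar\eta^{\,l}}{\sqrt{l!}}\,E_l\Big|^2 .
\end{equation}
None of them has features finer than the tweezer itself.

By $\ket{m,m}$ we mean the lowest exact eigenstate of the Gaussian tweezer with angular momentum $m$. It differs in norm by $O(g)$ from
\begin{equation}
f_m(x)=\frac{(x_1+ix_2)^m}{\sqrt{\pi m!}}\,e^{-|x|^2/2}
\end{equation}
(see Appendix D). Throughout, $\|\cdot\|$ is the $L^2$ norm and states are compared up to a global phase. The constants $C$ and $k$ may change from line to line and depend only on the target.

\section{Fast control of angular momentum states}

We magnify the wavefunction until the light can resolve it, reshape it, and shrink it again. The difficulty is that a wave packet of width $\sigma$ in $\xi$ acquires phases of order $\sigma^2/g$. A quartic aberration contributes $\sigma^4/g$, which diverges as $g\to0$ at any resolvable width. The optical potentials therefore cannot be treated as harmonic.

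Instead, we prescribe the phase and solve for the light, in the spirit of fast-forward driving~\cite{Masuda}. Inserting a trial state $a\,e^{iS/g}$ with real $S$ into Eq.~\eqref{eq:SE} leaves the residual $e^{iS/g}\mathcal R$, where
\begin{equation}
\begin{split}
\mathcal R={}&\frac{I-2\partial_tS-|\nabla S|^2}{2g}\,a+i(\partial_t+\cT_S)a+\frac g2\Delta a,\\
\cT_S={}&\nabla S\cdot\nabla+\tfrac12\Delta S .
\end{split}
\label{eq:res}
\end{equation}
By Duhamel's formula, the distance between the true state and the trial state grows by at most $\int\|\mathcal R\|\,dt$. Errors of successive stages add, since the evolution is unitary. Only the first term of $\mathcal R$ carries $1/g$, so we look for phases that make $2\partial_tS+|\nabla S|^2$ admissible.

For the magnification there is an exact choice. Taking $S=-c(t)G$ with $c=\tanh[(t_0-t)/4]$ on $0\le t\le t_0$ gives
\begin{equation}
I=c^2\,|E_1|^2+(1-c^2)\,\tfrac12G .
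\label{eq:mag}
\end{equation}
This is a cross-fade from the doughnut to the wide Gaussian at constant total power $P$. The doughnut pulls the atom outward at the exponential rate $\omega$, and the Gaussian brings it to rest. Their phase aberrations cancel to all orders in $\xi$. For a final width $\sigma$ with $g\le\sigma^2\le1/512$, we fix $t_0$ by
\begin{equation}
\cosh^8(t_0/4)=2\sigma^2/g .
\label{eq:t0}
\end{equation}
Then $2t_0\le\ln(512\sigma^2/g)\le L$. The pulse takes $f_m(x)$ to $\sigma^{-1}f_m(\xi/\sigma)$ with an error of at most
\begin{equation}
C\big[\sigma^2+(g/\sigma^2)^{1/4}\big]
\label{eq:magerr}
\end{equation}
(see Appendix A). No inverse power of $g$ appears. The reversed pulse shrinks the state with the same accuracy.

Between the two pulses we convert the magnified $f_0$ into the magnified $f_m$. Diffraction is now of order $g$, so the density can be moved like a classical fluid. We interpolate it linearly, as in Moser's construction~\cite{Moser}. In a scaled coordinate $y$ with $u=|y|^2$, the density $n=(1-\lambda)|f_0|^2+\lambda|f_m|^2$ is transported by the velocity potential $\Theta$ with
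\begin{equation}
\frac{\partial\Theta}{\partial u}=\frac14\,\frac{\sum_{j=1}^m u^{j-1}/j!}{1-\lambda+\lambda u^m/m!},\qquad \Theta|_{u=0}=0.
\label{eq:flow}
\end{equation}
This flow opens the central hole. We then imprint the phase $m\varphi$, with $\varphi$ the polar angle~\cite{Dobrek}. Separate control of density and phase also underlies the controllability results of Refs.~\cite{BP,CXZ}. Here it has to be achieved with nonnegative intensities of limited power and resolution.

Appendix B does this with an incoherent sum of displaced tweezers. The pattern sits on a flat pedestal, whose edge must be far enough away to disturb the potential by much less than $g$ in relative terms. This requires a radius of order $\sqrt L$. The intensity needed falls as the inverse square of the duration, so a time of order $\sqrt L$ meets the power limit. Precisely, for $\sigma^2=\delta$ and $g\le\delta^k/C$, the conversion has an error of at most $C\delta$ and takes a time of at most $C\delta^{-k}\sqrt L$.

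We now add the errors. For $g\le\delta^5$, Eq.~\eqref{eq:magerr} is at most $C\delta$, and so is the difference between the exact and harmonic eigenstates. The final state is thus within $C\delta$ of $\ket{m,m}$, and its infidelity is at most $(C\delta)^2$. Choosing $\delta$ to be a small multiple of $\sqrt\varepsilon$ proves the upper bound in Eq.~\eqref{eq:main}.

The appendices also treat every target that is a polynomial times $e^{-|x|^2/2}$, and these are dense. Hence any fixed normalized wavefunction $f(x)$ can be reached with fidelity $1-\varepsilon$ in a time
\begin{equation}
\omega T\le L+C_{f,\varepsilon}\sqrt L
\label{eq:universal}
\end{equation}
for all sufficiently small $g$. This includes negative $m$, radially excited states and superpositions. The leading term depends neither on the target nor on the fidelity.

\section{Speed limit for angular momentum states}

The power limit bounds the derivatives of the potential $V=-I(\sqrt g\,x,t)/2g$. At every point and along every direction in $x$,
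\begin{equation}
-1\le V''\le\frac{1+\sqrt3}2,\qquad \frac{|V'''|}{6}\le\frac23\sqrt g
\label{eq:deriv}
\end{equation}
(see Appendix C). The doughnut attains $V''=-1$, so no admissible light is more strongly anticonfining.

In the local quadratic approximation, a wave packet can therefore spread at most as $e^t$, and the cubic correction matters only once $\sqrt g\,e^{3t}$ is of order one. This is the familiar time scale of semiclassical wave-packet propagation~\cite{CR,HJ}, and the persistence of Gaussian states has been used to prove that a minimal control time is positive~\cite{BCT}. We apply the estimate from both ends of the sequence, uniformly over all admissible light. We also use that no Gaussian state has fidelity above $9/14$ with $f_m$ for $m\ge1$.

Suppose that admissible light takes $f_0$ to $f_m$ with fidelity $F>9/14$, and put $d=\sqrt F-3/\sqrt{14}$. Appendix C shows that
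\begin{equation}
\omega T\ge\frac L3-\ln(m+2)+\frac23\ln\frac d4
\label{eq:lower}
\end{equation}
for every $g$, however fast the light is modulated. Passing to the exact eigenstates changes $\sqrt F$ by $O(g)$. Since $2/3>9/14$, the lower bound in Eq.~\eqref{eq:main} follows.

Magnification is necessary for this speed. If the state stays localized around some continuous path $x_c(t)$, in the sense that $\langle|x-x_c|^6\rangle\le\ell^6$ at all times, then
\begin{equation}
\omega T\ge\frac{3d}{2\ell^3\sqrt g}.
\label{eq:local}
\end{equation}
Admissible sequences that keep $\ell$ bounded, such as those confined to a few oscillator levels in a fixed or displaced frame, thus need a time of order at least $g^{-1/2}$. Pulse optimization cannot remove this power law.

\section{Conclusion}

We have determined the time needed to prepare an angular momentum eigenstate in a weakly anharmonic tweezer, up to a factor of three in its leading term. At fixed waist, $\omega\propto\sqrt P$ and $g\propto1/\sqrt P$. The optimal time therefore falls as $P^{-1/2}\ln P$, while that of a spectrally selective pulse stays constant. The exact coefficient between $1/3$ and $1$ remains open.

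The improvement is one of scaling. We have not optimized the constants of the shaping stage, and we claim no gain at the value $g\approx0.1$ of Ref.~\cite{Lunt}. The model also omits photon scattering and technical noise, and it assumes that a separate potential confines the axial motion. Equations~\eqref{eq:mag} and \eqref{eq:flow} provide a starting point for optimization under these constraints.

\appendix

\section{Appendix A: Magnification error}

Let $h$ be a normalized polynomial times $e^{-|y|^2/2}$, and let $\chi_\tau=e^{i\tau\Delta/2}h$ be its free evolution. We use $S=-cG$ and
\begin{equation}
\begin{gathered}
a=b^{-1}\chi_\tau(\xi/b),\qquad b=\frac{\sigma}{\cosh^4[(t_0-t)/4]},\\
\tau(t)=-\int_t^{t_0}\frac{g\,dt'}{b(t')^2}.
\end{gathered}
\end{equation}
At $t=t_0$ the trial state is exactly $\sigma^{-1}h(\xi/\sigma)$.

Since $\dot c=-(1-c^2)/4$ and $\nabla S=c\,\xi G$, the intensity \eqref{eq:mag} cancels the first term of Eq.~\eqref{eq:res}. Since $\dot b=cb$, we have $i[\partial_t+c(\xi\cdot\nabla+1)]a+\frac g2\Delta a=0$. What remains is
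\begin{equation}
\mathcal R=ic\big\{(G-1)\,\xi\cdot\nabla+(1-\tfrac12|\xi|^2)G-1\big\}a .
\label{eq:Rmag}
\end{equation}
We use $|G-1|\le|\xi|^2/2$ and $|(1-\frac12|\xi|^2)G-1|\le|\xi|^2$. With $N(\chi)=\frac12\||y|^3\nabla\chi\|+\||y|^2\chi\|$, these give $\|\mathcal R\|\le b\dot b\,N(\chi_\tau)$, and so
\begin{equation}
\int_0^{t_0}\|\mathcal R\|\,dt\le\frac{\sigma^2}2\max_{\tau(0)\le\tau\le0} N(\chi_\tau).
\label{eq:Rint}
\end{equation}

Next we identify the initial trial state. Equation~\eqref{eq:t0} gives $b(0)^2=g/2$ and $e^{-t_0/2}\le(g/\sigma^2)^{1/4}$. Moreover,
\begin{equation}
\tau(0)=-2\int_0^{t_0}e^{2(s-t_0)}\left(\frac{1+e^{-s/2}}{1+e^{-t_0/2}}\right)^8ds .
\end{equation}
The last factor lies between $1$ and $1+255e^{-s/2}$. Hence $|\tau(0)+1|\le340\,e^{-t_0/2}$, and Eq.~\eqref{eq:Rint} is at most $C\sigma^2$. We also have $1-c(0)\le2e^{-t_0/2}$ and $|(1-G)/g-|x|^2/2|\le g|x|^4/8$. Up to a global phase, the initial trial state is therefore within $C(g/\sigma^2)^{1/4}$ of
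\begin{equation}
(Kh)(x)=\sqrt2\,e^{i|x|^2/2}\,(e^{-i\Delta/2}h)(\sqrt2\,x).
\end{equation}
Thus the pulse takes $Kh$ to $\sigma^{-1}h(\xi/\sigma)$ with the error \eqref{eq:magerr}.

Free evolution sends $(y_1\pm iy_2)^me^{-|y|^2/2}$ to
\begin{equation}
(1+i\tau)^{-m-1}(y_1\pm iy_2)^m\,e^{-|y|^2/[2(1+i\tau)]} .
\end{equation}
At $\tau=-1$ this shows that $f_m$ and $\bar f_m$ are eigenfunctions of $K$ with eigenvalue $e^{i\pi(m+1)/4}$. Free evolution also preserves the degree of a polynomial prefactor. The unitary $K$ therefore maps the polynomials of any bounded degree, times $e^{-|x|^2/2}$, onto themselves.

The potential is real, so the reversed pulse takes $\sigma^{-1}\bar h(\xi/\sigma)$ to $\overline{Kh}$ with the same error. To end in a target $f$, we need the magnified profile $\tilde f=\overline{K^{-1}\bar f}$. This is again a polynomial times a Gaussian. For $f=f_m$ it equals $f_m$ up to a phase.

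\section{Appendix B: Shaping with displaced tweezers}

\paragraph*{Realizing a path.}
Let $\|h\|_*=(2\pi)^{-2}\int e^{|q|^2/2}|\hat h(q)|\,d^2q$, where $\hat h(q)=\int e^{-iq\cdot\xi}h\,d^2\xi$. For $0\le s\le1$, consider normalized amplitudes $A(\xi,s)$ and real functions $\theta(\xi,s)$, $v(\xi,s)$, with $\theta=0$ at $s=0,1$. Assume that $\partial_s\theta$, $\partial_j\theta$ and $v$ are continuous in $s$ in this norm, and that
\begin{equation}
2\|\partial_s\theta\|_*+\sum_{j=1}^2\|\partial_j\theta\|_*^2+2\|v\|_*\le M .
\end{equation}
We run the path in a time $T_s\le1/g$, with $s=t/T_s$. Put
\begin{equation}
w=2\partial_s\theta+|\nabla\theta|^2+2gT_sv,\qquad \hat\mu=e^{|q|^2/4}\hat w .
\end{equation}
The convolution theorem and $|q+q'|^2/4\le(|q|^2+|q'|^2)/2$ give $|\mu|\le M$. By construction, $w$ is the convolution of the real function $\mu$ with $e^{-|\xi|^2}/\pi$. For a radius $R\ge1$, we apply
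\begin{equation}
I=\frac1{T_s^2}\int_{|\eta|\le R}[M+\mu(\eta,s)]\,e^{-|\xi-\eta|^2}\,\frac{d^2\eta}\pi .
\label{eq:paint}
\end{equation}
The weights are nonnegative and sum to at most $2MR^2/T_s^2$. This light is therefore admissible for $T_s=\sqrt{2M}\,R$.

The missing part of the integral shows that $|I-(M+w)/T_s^2|$ is at most $1$ everywhere, and at most $e^{-R^2/4}$ for $|\xi|\le R/2$. We use Eq.~\eqref{eq:res} with $a=A$ and $S=(\theta+Ms/2)/T_s$. It shows that the light takes $A(\cdot,0)$ to $A(\cdot,1)$ with an error of at most
\begin{equation}
\begin{split}
&\int_0^1\|(\partial_s+\cT_\theta-iv)A\|\,ds+\frac{gT_s}2\max_s\|\Delta A\|\\
&\quad+\frac{T_s}{2g}\Big(e^{-R^2/4}+\max_s\|A\,1_{|\xi|>R/2}\|\Big).
\end{split}
\label{eq:patherr}
\end{equation}

\paragraph*{Density path.}
We first work at unit scale. Let $n=(1-\lambda)|f_0|^2+\lambda|\tilde f|^2$ and $B=\sqrt n$ for $0\le\lambda\le1-\delta^2$. Then $B$ is $G(y)$ times the square root of a polynomial that is at least $\delta^2/\pi$. Each of its derivatives is bounded by $C\delta^{-k}(1+|y|)^kG(y)$. At the endpoint,
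\begin{equation}
\big\|B-|\tilde f|\big\|^2\le\int\big|n-|\tilde f|^2\big|\,d^2y\le2\delta^2 .
\end{equation}
We need a smooth real $\theta_0(y,\lambda)$, compactly supported in $y$, for which
\begin{equation}
(\partial_\lambda+\cT_{\theta_0})B=\frac{\partial_\lambda n+\nabla\cdot(n\nabla\theta_0)}{2B}
\label{eq:cont}
\end{equation}
has norm at most $C\delta$.

For $\tilde f=f_m$, Eq.~\eqref{eq:flow} gives
\begin{equation}
\begin{split}
\nabla\cdot(n\nabla\Theta)&=4\partial_u(un\,\partial_u\Theta)=\frac1\pi\partial_u\Big(e^{-u}\sum_{j=1}^m\frac{u^j}{j!}\Big)\\
&=\frac{e^{-u}}\pi\Big(1-\frac{u^m}{m!}\Big)=-\partial_\lambda n .
\end{split}
\end{equation}
We obtain $\theta_0$ by cutting off $\Theta$ smoothly between $|y|=1/\delta$ and $2/\delta$. The denominator in Eq.~\eqref{eq:flow} is at least $\delta^2$, so each derivative of $\theta_0$ is at most $C\delta^{-k}$. The residual \eqref{eq:cont} vanishes for $|y|<1/\delta$ and is bounded by $C\delta^{-k}(1+|y|)^kG(y)$ elsewhere. Its norm is thus at most $C\delta$.

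For general $\tilde f$, fix $\lambda$. Suppose that a real function $BZ\in L^2$ is orthogonal to $\cT_{\theta_0}B$ for all real $\theta_0\in C_c^\infty$. Then $\nabla\cdot(n\nabla Z)=0$, and $Z$ is smooth by elliptic regularity. Testing this equation with $\phi^2Z$, for a cutoff $\phi$, and using the Cauchy-Schwarz inequality gives
\begin{equation}
\int\phi^2n|\nabla Z|^2\le4\int|\nabla\phi|^2(BZ)^2 .
\end{equation}
Widening the cutoff shows that $Z$ is constant. The functions $\cT_{\theta_0}B$ are therefore dense in the real orthogonal complement of $B$, which contains $\partial_\lambda B$. So some $\theta_0$ makes the norm of Eq.~\eqref{eq:cont} less than $\delta$, at this $\lambda$ and nearby. The residual is affine in $\theta_0$, and a finite partition of unity in $\lambda$ joins these choices.

\paragraph*{Phase path.}
With $n$ fixed at its endpoint, let $B=\sqrt n\,e^{i\lambda v_0}$ for $0\le\lambda\le1$, so that $(\partial_\lambda-iv_0)B=0$. We choose a real $v_0\in C_c^\infty$ within $C\delta$ of $\arg\tilde f$ in $L^2(|\tilde f|^2d^2y)$. The path then ends within $C\delta$ of $\tilde f$. For $f_m$, take $m\varphi$ with $0<\varphi<2\pi$, and cut it off smoothly in $|y|<\delta$, in $|y|>1/\delta$, and within an angle $\delta^2$ of the ray $\varphi=0$. These regions carry probability $O(\delta^2)$, and each derivative of $v_0$ is at most $C\delta^{-k}$. We set $\theta_0=0$ on the phase path and $v_0=0$ on the density path.

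\paragraph*{Finite resolution.}
We run these two paths at a width $D\ge1$. Let $\lambda(s)$ be proportional to $3s^2-2s^3$, so that $\lambda'$ vanishes at both ends. With $\gamma(y)=D^2G(Dy)/2\pi$, set
\begin{equation}
\begin{gathered}
A=D^{-1}B(\xi/D),\qquad v=\lambda'\,(\gamma*v_0)(\xi/D),\\
\theta=\lambda'D^2\,(\gamma*\theta_0)(\xi/D).
\end{gathered}
\end{equation}
In the variable $\xi$, the smoothing multiplies Fourier transforms by $e^{-|q|^2/2}$. Hence $\|(\gamma*h)(\cdot/D)\|_*=(2\pi)^{-2}\|\hat h\|_{L^1}\le C\|h\|_{H^2}$, and $M$ is finite. The smoothing changes a function $h$ uniformly by at most $C\|\nabla h\|_\infty/D$. It therefore adds at most
\begin{equation}
\frac CD\max_\lambda\Big[\big(\|\theta_0\|_{C^3}+\|v_0\|_{C^1}\big)\|B\|_{H^1}\Big]
\end{equation}
to the first term of Eq.~\eqref{eq:patherr}. We choose $D$ so that this is at most $\delta$.

\paragraph*{Changing the width.}
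Two further paths connect the widths $\sigma=\sqrt\delta$ and $D$. With $\Lambda=D/\sigma\ge2$ and $b=\sigma\Lambda^{3s^2-2s^3}$, take $v=0$ and
\begin{equation}
A=b^{-1}h(\xi/b),\qquad \theta=-(b'/b)\,\Lambda^2G(\xi/\Lambda).
\end{equation}
The $\|\cdot\|_*$ norms of $G(\cdot/\Lambda)$ and of its gradient are bounded for $\Lambda\ge2$. As in Eq.~\eqref{eq:Rmag}, $\|(\partial_s+\cT_\theta)A\|\le bb'N(h)/\Lambda^2$, and the integral of this is at most $\delta N(h)/2$. We run this path with $h=f_0$ before the density path, and in reverse with $h=\tilde f$ after the phase path.

\paragraph*{Total time and error.}
On all four paths, the modulus of the amplitude has Gaussian tails of width at most $D$. Hence $\|A\,1_{|\xi|>R/2}\|\le Ce^{-R^2/16D^2}$. We take a common $M$ and
\begin{equation}
R=4D\sqrt{2L},\qquad T_s=8D\sqrt{ML}.
\end{equation}
The bracket in Eq.~\eqref{eq:patherr} is then at most $Cg^2$. The four paths take the time $4T_s$, with a total error of at most
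\begin{equation}
C\delta+CgT_s\big(1+\max\|\Delta A\|\big).
\end{equation}
The quantities $D$, $M$ and $\max\|\Delta A\|$ do not depend on $g$. For small $g$ we therefore have $gT_s\le1$ and an error of at most $C\delta$, which gives Eq.~\eqref{eq:universal}.

For $f_m$, the supports of $\theta_0$ and $v_0$ have radius $O(1/\delta)$, and all derivatives used above are at most $C\delta^{-k}$. So $D$, $M$ and $\max\|\Delta A\|$ can be taken to be at most $C\delta^{-k}$. Then $4T_s\le C\delta^{-k}\sqrt L$, and a condition of the form $g\le\delta^k/C$ suffices.

\section{Appendix C: Lower bounds}

\paragraph*{Derivatives of the potential.}
The closed span of the $E_l$ consists of the square-integrable entire functions of $\zeta$ times $e^{-|\zeta|^2/2}$. Rotations and the maps $E(\zeta)\mapsto E(\zeta+\eta)e^{-i\operatorname{Im}(\bar\eta\zeta)}$ act unitarily on it. Admissibility is thus invariant under rotations and translations, and it suffices to expand $I=\sum_jI_j\zeta^j$ for real $\zeta$ near zero. Equation~\eqref{eq:adm} gives
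\begin{equation}
\begin{split}
I_2&=\rho_{11}-\rho_{00}+\sqrt2\operatorname{Re}\rho_{02},\\
I_3&=2\operatorname{Re}\big(-\rho_{01}+\rho_{12}/\sqrt2+\rho_{03}/\sqrt6\big).
\end{split}
\end{equation}
Each is the trace of $\rho$ times a Hermitian matrix. The first matrix has the nonzero eigenvalues $1$ and $(-1\pm\sqrt3)/2$. The second couples only even to odd $l$, so its norm is at most $(1+\frac12+\frac16)^{1/2}<\frac43$. Since $V''=-I_2$ and $V'''/6=-\sqrt g\,I_3/2$, Eq.~\eqref{eq:deriv} follows. In particular, $V$ differs from its second-order Taylor polynomial about any point $x_c$ by at most $\frac23\sqrt g\,|x-x_c|^3$.

\paragraph*{Overlap with Gaussian states.}
Bounds of this kind are standard in quantum optics~\cite{Filip}. We derive a simple one that is uniform in $m$. The $f_j$ are the Fock states of one circular mode, with the other mode in its vacuum. For a pure Gaussian state $\psi$, put $\alpha_j=\langle f_j|\psi\rangle$. Restricting its Bargmann function to the first mode gives $\sum_j\alpha_jz^j/\sqrt{j!}\propto e^{\beta z+\kappa z^2/2}$, where $|\kappa|<1$ by normalizability. Hence
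\begin{equation}
\sqrt{j+1}\,\alpha_{j+1}=\beta\alpha_j+\kappa\sqrt j\,\alpha_{j-1},
\end{equation}
with $\alpha_{-1}=0$. Eliminating $\beta$ between $j=m-1$ and $j=m$ yields
\begin{equation}
\begin{split}
\sqrt m\,\alpha_m^2={}&\sqrt{m+1}\,\alpha_{m+1}\alpha_{m-1}\\
&+\kappa\big(\sqrt{m-1}\,\alpha_{m-2}\alpha_m-\sqrt m\,\alpha_{m-1}^2\big).
\end{split}
\end{equation}
For $p_j=|\alpha_j|^2$ and $m\ge1$, it follows that
\begin{equation}
\begin{split}
p_m&\le\sqrt{2p_{m+1}p_{m-1}}+p_{m-1}+\sqrt{p_{m-2}p_m}\\
&\le p_{m+1}+\tfrac32p_{m-1}+\tfrac32p_{m-2}+\tfrac16p_m\\
&\le\tfrac32(1-p_m)+\tfrac16p_m .
\end{split}
\end{equation}
Therefore $p_m\le9/14$.

\paragraph*{Propagation.}
Let $x_c(t)$ be the classical trajectory in $V$ that starts at rest at the origin. Let $U(t)$ be the true propagator, and $Q(t)$ the propagator of the second-order Taylor polynomial of $V$ about $x_c(t)$. Under $Q$, the Heisenberg operators $X=x-x_c$ and $\Pi=p-\dot x_c$ obey $\dot X=\Pi$ and $\dot\Pi=-\mathsf HX$, where $\mathsf H$ is the Hessian of $V$ at $x_c$. Equation~\eqref{eq:deriv} gives $\|1-\mathsf H\|\le2$. Real solutions of this linear system thus satisfy
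\begin{equation}
\frac{\rm d}{{\rm d}t}\big(|X|^2+|\Pi|^2\big)=2\Pi\cdot(1-\mathsf H)X\le2\big(|X|^2+|\Pi|^2\big),
\end{equation}
so its fundamental matrix has norm at most $e^t$.

Each component $X_j(t)$ is consequently a quadrature of a normalized oscillator mode, multiplied by at most $e^t$. On states with at most $\nu$ quanta it has norm at most $e^t\sqrt{2(\nu+1)}$, and it adds at most one quantum. Since $X_1$ and $X_2$ commute,
\begin{equation}
\big\||X|^3f_m\big\|^2=\sum_{i,j,l=1}^2\|X_iX_jX_lf_m\|^2\le64(m+2)^3e^{6t}.
\end{equation}
Duhamel's formula and the Taylor bound now give, for $m\ge0$,
\begin{equation}
\|[U(t)-Q(t)]f_m\|\le2\sqrt g\,(m+2)^{3/2}e^{3t}.
\label{eq:prop}
\end{equation}

We split the sequence into halves, $U(T)=U_2U_1$. We apply Eq.~\eqref{eq:prop} to $U_1f_0$, and its time-reversed version to $U_2^\dagger f_m$. The latter uses the trajectory that ends at rest at the origin. With the corresponding quadratic propagators $Q_1$ and $Q_2$,
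\begin{equation}
\sqrt F\le|\langle f_m|Q_2Q_1f_0\rangle|+4\sqrt g\,(m+2)^{3/2}e^{3T/2}.
\end{equation}
The state $Q_2Q_1f_0$ is Gaussian, so the first term is at most $3/\sqrt{14}$. Solving for $T$ proves Eq.~\eqref{eq:lower}.

For Eq.~\eqref{eq:local}, we expand $V$ about the given path $x_c(t)$ and let the Taylor remainder act on the true state in Duhamel's formula. The final state is then within $\frac23\sqrt g\,\ell^3T$ of a Gaussian state. This distance must be at least $d$.

\section{Appendix D: Exact eigenstates}

Up to a constant, the tweezer Hamiltonian is $H_g=-\frac12\Delta_x+V_g$ with $V_g=(1-e^{-g|x|^2})/2g$. We restrict it to angular momentum $m\ge0$. Since $0\le|x|^2/2-V_g\le g|x|^4/4$,
\begin{equation}
\|(H_g-m-1)f_m\|\le Cg .
\label{eq:quasi}
\end{equation}

For small $g$, the second min-max value of $H_g$ exceeds $m+2$. Otherwise there would be, along a sequence $g\to0$, unit vectors orthogonal to $f_m$ with energy at most $m+5/2$. They are bounded in $H^1$, and their probability outside a radius $r$ is at most $(m+5/2)/V_g(r)$, where $V_g(r)\to r^2/2$. By Rellich's theorem a subsequence converges in $L^2$. The limit is a unit vector orthogonal to $f_m$, and by lower semicontinuity its harmonic energy is at most $m+5/2$. This is impossible, because the next harmonic level with angular momentum $m$ is $m+3$.

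The spectrum below $m+2$ thus consists of at most one simple eigenvalue. By Eq.~\eqref{eq:quasi}, the component of $f_m$ in the rest of the spectrum has norm at most $Cg$. Hence the eigenstate $\ket{m,m}$ exists for small $g$ and lies within $Cg$ of $f_m$.

\end{document}
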